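# Rational sums of squares from totally real ones, by substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillar proved that a rational polynomial which is a sum of squares over a totally real number field $\mathbb Q(\theta)$ is a sum of squares over $\mathbb Q$. We give a simpler proof: in the given representation, replace $\theta$ by rational numbers that interlace its conjugates, and take a weighted average. The proof uses no trace, no Galois theory and no theory of quadratic forms, and it gives the rational representation by a closed formula. It also yields a descent criterion for fields that are not totally real.

## 1. Introduction

A number field $K$ is *totally real* if all its complex embeddings are real. Equivalently [2, §2], $K=\mathbb Q(\theta)$ where the minimal polynomial of $\theta$ has only real roots.

Throughout, $R$ is a commutative $\mathbb Q$-algebra. The main case is $R=\mathbb Q[x_1,\dots,x_n]$, where $R\otimes_{\mathbb Q}K=K[x_1,\dots,x_n]$.

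**Theorem 1.** *Let $K$ be a totally real number field of degree $d$. If $f\in R$ is a sum of $m$ squares in $R\otimes_{\mathbb Q}K$, then $f$ is a sum of $4dm$ squares in $R$.*

### Previous results

Motivated by a question of Sturmfels, Hillar [2, Theorems 1.4 and 1.5] proved this with the bound
$$4m\cdot 2^{[L:\mathbb Q]+1}\binom{[L:\mathbb Q]+1}{2},$$
where $L$ is the Galois closure of $K$. Since $d\le [L:\mathbb Q]$ and zero is a square, Theorem 1 contains both of his theorems at full strength.

Quarez [3] shortened the argument and obtained $(4d-3)m$ squares for polynomials over Galois fields $K$. The simplest proof I know of is Scheiderer's [5, §1]. It takes the trace of the given identity and diagonalizes the positive definite form $y\mapsto\operatorname{tr}_{K/\mathbb Q}(y^2)$. It gives Theorem 1, the refined bound $m+4(d-1)\lceil m/4\rceil$, and a version over other real base fields. (Safey El Din and Zhi [4] also mention a 2009 argument of Kaltofen, which I have not seen.)

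### What is new

The proofs in [2, 3, 5] all begin by averaging over the conjugates of $\theta$. The resulting squares still have irrational coefficients, so a second stage is needed to decompose the trace form.

We average over *rational numbers* instead. The squares are then rational from the start, and the second stage disappears. To my knowledge, this proof, its formula (3), and the extension in Theorem 2 are new. The numerical bounds for totally real fields are not new.

The link between interlacing and positive weights is classical, for instance in Gaussian quadrature. Interlacing rational points and the sign observation (1) below also occur in Hillar's use of Fiedler's symmetric matrices ([1], [2, Corollary 4.4]), where they serve to factor the trace form. We use no result from those papers.

## 2. Proof of Theorem 1

Write $K=\mathbb Q(\theta)$, and let $u(t)=(t-a_1)\cdots(t-a_d)\in\mathbb Q[t]$ be the minimal polynomial of $\theta$. Its roots are real and distinct. Order them and choose rational numbers $b_k$ with
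$$a_1<b_1<a_2<b_2<\dots<a_d<b_d .$$
Put $D_k=\prod_{j\ne k}(b_k-b_j)$. For $j\neq k$, the numbers $a_j$ and $b_j$ lie on the same side of $b_k$, so
$$u(b_k)D_k=(b_k-a_k)\prod_{j\ne k}(b_k-a_j)(b_k-b_j)>0. \tag{1}$$
Thus $w_k=1/(u(b_k)D_k)$ is a positive rational number.

Since $R\otimes_{\mathbb Q}K=R[t]/(u)$, the hypothesis says that
$$p_1(t)^2+\dots+p_m(t)^2-f=u(t)h(t) \tag{2}$$
for some $p_i,h\in R[t]$ with $\deg p_i\le d-1$. As $u$ is monic of degree $d$, we have $\deg h\le d-2$. Compare the coefficients of $t^{d-1}$ in the interpolation formula
$$h(t)=\sum_{k=1}^d\frac{h(b_k)}{D_k}\prod_{j\ne k}(t-b_j).$$
By (2), this gives
$$0=\sum_{k=1}^d\frac{h(b_k)}{D_k}=\sum_{k=1}^d w_k\bigl(p_1(b_k)^2+\dots+p_m(b_k)^2-f\bigr).$$
Solving for $f$,
$$\boxed{\,f=\sum_{k=1}^d\lambda_k\bigl(p_1(b_k)^2+\dots+p_m(b_k)^2\bigr),\qquad \lambda_k=\frac{w_k}{w_1+\dots+w_d}.\,} \tag{3}$$
Each $p_i(b_k)$ lies in $R$. Each $\lambda_k$ is a positive rational number, hence a sum of four rational squares by Lagrange's theorem. So $f$ is a sum of $4dm$ squares in $R$. $\blacksquare$

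Here degrees refer to $t$, and a polynomial of negative degree is zero. The interpolation formula is valid over $R$ because it is $R$-linear in $h$ and holds for $h=1,t,\dots,t^{d-1}$.

This completes the proof of Hillar's theorem. Nothing below is needed for it.

## 3. Comparison with the trace proof

Scheiderer's proof is also short, but it rests on three pieces of theory:

1. the trace $K\to\mathbb Q$ and its extension to $R\otimes_{\mathbb Q}K$;
2. positive definiteness of the trace form, which comes from the signature theorem or from expressing the trace as a sum over embeddings;
3. diagonalization of quadratic forms over $\mathbb Q$, an inductive procedure that produces the polynomials to be squared.

Section 2 neither uses nor reproves any of these. Starting from the presentation $K=\mathbb Q(\theta)$, it needs one sign check and one coefficient of the interpolation formula. No Gram matrix or orthogonal basis is computed. The polynomials to be squared are the given ones, with $\theta$ replaced by $b_k$.

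Both proofs end with the four-square theorem, and some result of that kind is unavoidable. Hillar's theorem, applied to $c=(\sqrt c)^2$, already says that every positive rational number $c$ is a sum of $96$ rational squares.

Formula (3) is in general not the trace average written in another basis. In the following example the weighted average of the $b_k$ is $4/5$, whereas $\theta$ has trace $0$.

**Example** (Hillar [2, Example 1.7]). Put $X=x^3-1$ and $Z=xy^2$. Hillar's polynomial is
$$f=3X^2+12Xy+18y^2-6yZ+6Z^2 .$$
His representation is $f=\sum_i p_i(\theta)^2$, where $u=t^3-3t+1$ and
$$\begin{aligned}
p_1&=X+t^2y+(2-t-t^2)Z,\\
p_2&=X+(t+2)y+(t^2-2)Z,\\
p_3&=X+(4-t-t^2)y+tZ.
\end{aligned}$$
The roots of $u$ are approximately $-1.88,\ 0.35,\ 1.53$, so we may take $(b_1,b_2,b_3)=(0,1,2)$. Then $(w_1,w_2,w_3)=(\tfrac12,1,\tfrac16)$, and substituting $t=0,1,2$ gives
$$\begin{aligned}
f={}&\tfrac3{10}\bigl[(X+2Z)^2+(X+2y-2Z)^2+(X+4y)^2\bigr]\\
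&+\tfrac6{10}\bigl[(X+y)^2+(X+3y-Z)^2+(X+2y+Z)^2\bigr]\\
&+\tfrac1{10}\bigl[(X+4y-4Z)^2+(X+4y+2Z)^2+(X-2y+2Z)^2\bigr].
\end{aligned}$$

## 4. Two consequences of the method

### The refined bound

Formula (3) also recovers the bound $m+4(d-1)\lceil m/4\rceil$ of [5, Remarks 1.3]. For positive rationals $\lambda,\mu$ and $y,z\in R$,
$$\lambda y^2+\mu z^2=(\lambda+\mu)\Bigl(\frac{\lambda y+\mu z}{\lambda+\mu}\Bigr)^2+\frac{\lambda\mu}{\lambda+\mu}(y-z)^2 .$$
For each $i$, apply this identity $d-1$ times to $\sum_k\lambda_kp_i(b_k)^2$, accumulating the weights $\lambda_1+\lambda_2$, then $\lambda_1+\lambda_2+\lambda_3$, and so on. The resulting weights do not depend on $i$, and the accumulated weight ends at $1$. Hence
$$f=S_1+c_2S_2+\dots+c_dS_d,$$
where each $c_k$ is a positive rational and each $S_k$ is a sum of $m$ squares in $R$.

Now argue as in [5]. Split $S_k$ into $\lceil m/4\rceil$ blocks of at most four squares, and write $c_k$ as a sum of four squares. By Euler's identity, a product of two sums of four squares is a sum of four squares. So $c_kS_k$ is a sum of $4\lceil m/4\rceil$ squares, and the bound follows.

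### Fields that are not totally real

Theorem 1 fails for general real number fields [5, §2]. Our proof survives, however, if the representation involves only low powers of $\theta$.

**Theorem 2.** *Let $\theta$ be an algebraic number with $r\ge1$ real conjugates and $s$ pairs of nonreal conjugates. Suppose that $f\in R$ satisfies $f=\sum_{i=1}^m p_i(\theta)^2$ in $R\otimes_{\mathbb Q}\mathbb Q(\theta)$, where $p_i\in R[t]$ and $\deg p_i<r+s$. Then $f$ is a sum of $4rm$ squares in $R$.*

When $s=0$ the degree condition can always be met, and this is Theorem 1.

*Proof.* The minimal polynomial of $\theta$ is $u(t)=g(t)(t-a_1)\cdots(t-a_r)$, where $a_1<\dots<a_r$ and $g\in\mathbb R[t]$ is monic of degree $2s$ and positive on $\mathbb R$. Choose rationals with $a_1<b_1<\dots<a_r<b_r$, and define $D_k$ and $w_k$ from these $r$ points as before. The product in (1) gains the positive factor $g(b_k)$, so still $w_k>0$.

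In (2) we now have
$$\deg h\le 2(r+s-1)-(r+2s)=r-2.$$
Interpolating $h$ at $b_1,\dots,b_r$ and comparing coefficients of $t^{r-1}$ gives $\sum_k h(b_k)/D_k=0$. Hence (3) holds with $r$ in place of $d$, and the four-square theorem finishes the proof. $\blacksquare$

Taking the trace does not prove Theorem 2, because the trace form can be negative on the allowed elements. For example, let $u=t^4+t^2-1$, so that $r=2$ and $s=1$. Then $p(t)=t$ is allowed, but $\operatorname{tr}(\theta^2)=-2$. Our formula, with $(b_1,b_2)=(0,1)$, reads $f=\frac12\sum_i\bigl(p_i(0)^2+p_i(1)^2\bigr)$.

The condition $\deg p_i<r+s$ cannot in general be relaxed to $\deg p_i\le r+s$. Scheiderer [5, Theorem 2.1 and Example 2.8] gives a rational ternary quartic that is not a sum of squares over $\mathbb Q$, but is a sum of two squares over the sextic field $\mathbb Q(\theta)$. Here $\theta=\sqrt{-\beta}$, and $\beta$ is a negative root of $t^3-4t-1$. This cubic has two negative roots and one positive root, so $r=4$ and $s=1$. Every element of $\mathbb Q(\theta)$ is a polynomial in $\theta$ of degree at most $5=r+s$, so the quartic satisfies the relaxed hypothesis but not the conclusion.
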